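# Fusion symmetric spaces by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl constructed subfactors that are root-of-unity analogues of $O(N)\subset U(N)$ and $Sp(N)\subset U(N)$, and computed their indices and principal graphs. We give a direct proof that uses no structure theory of the $q$-Brauer algebra. Demazure–Lusztig operators and Lagrange interpolation produce a unitary path model. One divisibility lemma then gives the Markov property, the periodicity and the restriction rules. A single model covers the orthogonal and symplectic cases.

## 1. The theorem

Fix integers with $1<|N|<\ell$. For $t\in\mathbb C$ put $q^t=e^{\pi it/\ell}$ and $[t]=(q^t-q^{-t})/(q-q^{-1})$.

The Hecke algebra $H_n$ has generators $g_1,\dots,g_{n-1}$ satisfying the braid relations and $(g_i-q^2)(g_i+1)=0$. For $n\ge2$ the $q$-Brauer algebra $Br_n$ has one more generator $e$. With $\sigma=g_2g_3g_1^{-1}g_2^{-1}$, its further relations are

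$$e^2=[N]e,\quad eg_1=g_1e=q^2e,\quad eg_2^{\pm1}e=q^{\pm(N+1)}e,\quad eg_i=g_ie\ \ (i>2),$$

$$\sigma\, e\sigma e=e\sigma e=e\sigma e\,\sigma. \tag{1}$$

A *Markov trace* is a normalized trace on the tower $(Br_n)$ with

$$\operatorname{tr}(e)=1/[N],\qquad \operatorname{tr}(zg_n)=\frac{q^{N+1}}{[N]}\operatorname{tr}(z)\quad(z\in Br_n).$$

These are the rules that define the trace in [W]. We call it *positive* if it comes from a faithful tracial state in a representation with $g_i$ unitary and $e$ self-adjoint. Let $\bar H_n$ and $\overline{Br}_n$ be the quotients by its annihilator ideals. We exclude $N=1-\ell$, where the trace is the character $g_i\mapsto q^2$, $e\mapsto-1$ and all the quotients are $\mathbb C$.

Put $K=|N|$ and $\delta=[K]$. Define an integer $M$, a group $G$ and a set $\Lambda$ of Young diagrams by the following table, where $\mu'$ is the transpose of $\mu$.

| | $M$ | $G$ | $\mu\in\Lambda$ |
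|---|---|---|---|
| $N<0$ | $K$ | $Sp(K)$ | $\mu'_1\le K/2,\ \ \mu_1+\mu_2\le\ell-K$ |
| $N>0$ | $\ell-N$ | $O(N)$ | $\mu_1\le(\ell-N)/2,\ \ \mu_1'+\mu_2'\le N$ |

Then $1\le M\le\ell-2$ and $\delta=[M]$. We use $G$ and $\Lambda$ only when $M$ is even. For $N<0$ our diagrams are the transposes of those in [W].

Let $\tilde\Lambda_n$ consist of the diagrams $\lambda$ with $n$ boxes, at most $K$ rows, and $\lambda_1-\lambda_K\le\ell-K$. Write $s_\lambda$ and $\chi_\mu$ for the irreducible characters of $U(K)$ and $G$. Let $h_0\in G$ have eigenvalues $q^{K-1},q^{K-3},\dots,q^{1-K}$, and put
$$\tilde d_\lambda=s_\lambda(h_0),\qquad d_\mu=\chi_\mu(h_0),\qquad \check\rho=\big(\tfrac{K+1}2-i\big)_{i\le K/2}.$$
Finally write $\mathfrak{sl}_K=\mathfrak g\oplus\mathfrak p$ as a $G$-module, and let $n(\mathfrak p)$ be the multiplicity of the weight $0$ in $\mathfrak p$.

**Theorem** (Wenzl [W, 2.8–2.10, 3.4, 3.8]). *A positive Markov trace exists if and only if $M$ is even. In that case the following hold.*

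**(a)** *$\overline{Br}_n$ is a finite-dimensional $C^*$-algebra. Its simple summands are indexed by the $\mu\in\Lambda$ with $n,n-2,\dots$ boxes and have trace weights $d_\mu/\delta^n$. The Bratteli diagram is given by adding or removing a box.*

**(b)** *Let $b^\lambda_\nu$ be the classical branching multiplicities for $G\subset U(K)$. The simple $\bar H_n$-module $\lambda\in\tilde\Lambda_n$ occurs in the simple $\overline{Br}_n$-module $\mu$ with multiplicity*
$$\sum_w\varepsilon(w)\,b^\lambda_{w\cdot\mu}.$$
*The affine reflection group, the signs and the conventions for $O(N)$ are spelled out in §7.*

**(c)** *Let $\mathcal M=(\bigcup_n\overline{Br}_n)''$ and $\mathcal N_m=\{g_i:i>m\}''$ for $m\ge0$. These are hyperfinite $\mathrm{II}_1$ factors, $\mathcal N_m'\cap\mathcal M=\overline{Br}_m$, and $[\mathcal M:\mathcal N_m]=\delta^{2m}I$, where for large $n$*
$$I=\frac{\sum_{\lambda\in\tilde\Lambda_n}\tilde d_\lambda^{\,2}}{\sum_{\mu\in\Lambda,\ |\mu|\ \mathrm{even}}d_\mu^2}=c_N\,\ell^{\,n(\mathfrak p)}\prod_{\omega>0}\frac1{4\sin^2\big((\omega,\check\rho)\pi/\ell\big)}. \tag{2}$$
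*Here $\omega$ runs over the positive weights of $\mathfrak p$. The constant $c_N$ is $2$ for even $N>0$ and is $1$ otherwise.*

**(d)** *Let $n$ be a large multiple of $2K$. The principal graph of $\mathcal N_m\subset\mathcal M$ is the component of the rectangle $\lambda_0=((n/K)^K)$ in the inclusion graph of $\bar H_n\subset\overline{Br}_{m+n}$, where $g_i\mapsto g_{m+i}$.*

We have corrected three slips in the arXiv version of [W]: "$N<0$ odd" in Lemma 2.8, the exponent $m$ in place of $2m$, and the omission of the word "component". All three show at $N=-2$, where $\mathcal N_0=\mathcal M$ and $\mathcal N_1$ is Jones' subfactor of index $[2]^2$. The case $q^2=e^{-2\pi i/\ell}$ follows by complex conjugation.

## 2. Previous work and what is new

The only earlier proof of the whole theorem that I know is Wenzl's. It rests on the companion paper [W2], which constructs a basis of $Br_n$, proves generic semisimplicity, constructs the trace, computes its weights, and finds the quotients at roots of unity by Jones' basic construction. That method is developed further in [GW2]. The paper [W] then adds:

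- a tensor representation and a specialization argument with matrix units;
- an inductive construction of the $C^*$-structure;
- three $S$-matrix computations;
- a separate analysis of traces for (b).

Related subfactors were obtained from loop groups by Xu [X] and Wassermann [Wa], and for $\mathfrak{sl}_4$ from cell systems by Copeland and Edie-Michell [CE]. The symplectic graphs and related branching formulas occur in boundary conformal field theory [GG, PZ].

**What is new here is the proof.** It uses no result of [W] or [W2]. The parameter $q$ is never varied, and we need no basis, spanning set or semisimplicity theorem for $Br_n$. There are three ingredients.

1. The Hecke relations on paths are inherited from Demazure–Lusztig operators by interpolation (Lemma 1). Positivity is then read off from the matrix entries.
2. One divisibility statement (Lemma 3) gives the Markov property and all the Hecke characters, and hence (b) and periodicity.
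3. Only $Sp(2r)$ needs a construction. The case $O(\ell-2r)$ is the same tower with different labels.

Up to the signs of off-diagonal entries, the matrices in Lemma 2 are the critical Boltzmann weights of Behrend and Evans [BE] for $A^{(1)}_{2r-1}$. They state that the Yang–Baxter equation follows from a long argument modelled on [JMO], and they check the trace and Markov properties in examples. We prove everything we need about these matrices.

The shape of the matrices goes back to Nazarov's orthogonal form [N], and the restriction to an alcove follows the pattern of [JMO]. Complementary sets of roots of unity are the usual device of level–rank duality. The bimodule argument in §8 is the standard one, also used in [W].

## 3. Standard facts

Besides the classical character formulas [Wy, KT] and basic bimodule theory, we use the following. None of it involves the $q$-Brauer algebra.

**(A) Hecke algebras.** Put $U_i=q^{-1}(1+g_i)$ and $E_i=[2]-U_i$. For either family, the Hecke relations take the form
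$$U_i^2=[2]U_i,\qquad U_iU_{i+1}U_i-U_i=U_{i+1}U_iU_{i+1}-U_{i+1}, \tag{3}$$
together with commutation of distant generators. One has $H_{n+1}=H_n+H_nU_nH_n$. By induction, $H_n$ is spanned modulo commutators by juxtapositions of elements $U_1\cdots U_{j-1}$, or equally of elements $g_1\cdots g_{j-1}$.

Jimbo's matrix on $\mathbb C^K\otimes\mathbb C^K$ is given by $J(v_i\otimes v_i)=0$ and
$$J(v_i\otimes v_j)=q^{\operatorname{sgn}(i-j)}v_i\otimes v_j-v_j\otimes v_i\qquad(i\neq j).$$
Let $H_n$ act on $(\mathbb C^K)^{\otimes n}$ by $U_i\mapsto J_i$ in the symplectic case and by $E_i\mapsto J_i$ in the orthogonal case. For diagonal $h$ put $\theta_h(z)=\operatorname{Tr}(z\,h^{\otimes n})$. This is a trace, and it is multiplicative under juxtaposition. Only monotone words contribute to $\theta_h(g_1\cdots g_{n-1})$, which gives Ram's formula [R]:
$$1+(q^2-1)\sum_{n\ge1}\theta_h(g_1\cdots g_{n-1})t^n=\begin{cases}\det(1+q^2th)/\det(1+th)&(Sp),\\ \det(1-th)/\det(1-q^2th)&(O).\end{cases} \tag{4}$$
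In particular $\theta_h$ depends only on the spectrum of $h$.

**(B) Type $A$ fusion** [W1, GW1, A, DPS]. Let $2\le K\le\ell-2$. The simple summands of $\bar H_n$ are indexed by $\tilde\Lambda_n$ and have weights $\tilde d_\lambda/\delta^n$. The Bratteli diagram is given by adding a box. A minimal projection of type $\lambda$ lifts to an idempotent $p_\lambda\in H_n$ with $\theta_h(p_\lambda)=s_\lambda(h)$, since it cuts out a Weyl module.

For large $n$, adding a column identifies $\tilde\Lambda_n$ with $\tilde\Lambda_{n+K}$. The inclusion matrix of $\bar H_n\subset\bar H_{n+K}$ is then primitive and normal. Moreover [K, Ch. 13]
$$\sum_{\lambda\in\tilde\Lambda_n}\tilde d_\lambda^{\,2}=\ell^{K-1}\prod_{\alpha>0}|1-h_0^\alpha|^{-2}, \tag{5}$$
where $\alpha$ runs over the positive roots of $\mathfrak{sl}_K$.

**(C) Periodic commuting squares** [W1, Theorems 1.5 and 1.6]. Let $A_n\subset B_n$ be a ladder of commuting squares of finite-dimensional $C^*$-algebras of unbounded dimension. Suppose the inclusion matrices are eventually periodic, and those of each tower over one period are primitive. Then the closures are $\mathrm{II}_1$ factors $\mathcal N\subset\mathcal M$. For large $n$,
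$$[\mathcal M:\mathcal N]=\|\mathbf a\|^2/\|\mathbf b\|^2,\qquad \dim(\mathcal N'\cap\mathcal M)\le\dim pB_np.$$
Here $\mathbf a,\mathbf b$ are the weight vectors of $A_n,B_n$, and $p\in A_n$ is any nonzero projection.

## 4. The path model

In §§4–8 we assume $M=2r$. In §§4–6 we use the notation for $Sp(2r)$, whatever the sign of $N$.

A *step* is one of the $2r$ vectors $\pm e_i\in\mathbb C^r$. For a step $a$ write $x_a=(x,a)$. Put
$$\Delta(x)=\prod_i[x_i]\prod_{i<j}[x_i-x_j][x_i+x_j].$$
This function has simple zeros along hyperplanes, which we call *walls*. The reflections in the walls generate $\mathcal W=\ell Q\rtimes W$. Here $W$ is the group of signed permutations and $Q\subset\mathbb Z^r$ is the sublattice of vectors with even sum.

With $\rho=(r,\dots,1)$, the map $\mu\mapsto\mu+\rho$ identifies $\Lambda$ with the integer points of the alcove
$$x_1>\dots>x_r>0,\qquad x_1+x_2<\ell$$
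(read $x_2=0$ if $r=1$). We have $\Delta>0$ on $\Lambda$, and a step from $\Lambda$ lands in $\Lambda$ or on a wall.

### Generic paths

Call $x\in\mathbb C^r$ *generic* if none of $2x_i$ and $x_i\pm x_j$ $(i\ne j)$ is an integer. Consider all paths from a generic $x$, written as sequences of steps. Give each edge $y\to y+a$ the *label* $y_a+\frac12\in\mathbb C/\ell\mathbb Z$.

A path is determined by its labels $(t_1,\dots,t_n)$. Exchanging consecutive steps $a,b$ with $b\ne\pm a$ exchanges their labels. The steps $(a,a)$ have labels $(t,t+1)$, and the steps $(a,-a)$ have labels $(t,-t)$.

Let $s_i$ exchange $t_i$ and $t_{i+1}$. The Demazure–Lusztig operators [L]
$$D_i=\frac{[t_i-t_{i+1}+1]}{[t_i-t_{i+1}]}(1-s_i)$$
preserve Laurent polynomials in the $q^{2t_j}$ and satisfy (3). For $i=1$, both sides of the cubic relation equal
$$\prod_{j<k\le3}\frac{[t_j-t_k+1]}{[t_j-t_k]}\sum_{w\in S_3}\operatorname{sgn}(w)\,w.$$

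We want to apply $D_i$ to functions on paths. The only obstacle is that $(-t,t)$ is not a pair of labels when $(t,-t)$ is. We supply the missing value by interpolation. Put $t_0=(\ell-1)/2$, so that $[2t_0+1]=0$, and let
$$\mathcal V=\Big\{\varphi(t)=\sum_{|j|\le r}c_jq^{2jt}\ :\ \varphi(t_0)=0\Big\}.$$
Exactly one element of $\mathcal V$ takes prescribed values at $2r$ points that are distinct modulo $\ell$ from each other and from $t_0$.

For a function $f$ on two-step paths from $x$, define
$$(Uf)(a,b)=\frac{[t_1-t_2+1]}{[t_1-t_2]}\cdot\begin{cases}f(a,b)-f(b,a),&b\ne-a,\\ \varphi(t_1)-\varphi(-t_1),&b=-a.\end{cases}$$
Here $(t_1,t_2)$ are the labels of $(a,b)$, and $\varphi\in\mathcal V$ satisfies $\varphi(x_c+\frac12)=f(c,-c)$ for all steps $c$. On longer paths, $U_i$ applies this rule to steps $i$ and $i+1$. It changes only the $i$-th vertex.

**Lemma 1.** *These operators satisfy the Hecke relations.*

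*Proof.* Distant operators commute, so it suffices to consider three-step paths with fixed ends. We show that the functions on these paths form a quotient of a space on which $D_1,D_2$ act.

If the ends are not adjacent, no two steps are opposite. Evaluation at the labels then maps Laurent polynomials onto the path functions and intertwines $D_i$ with $U_i$.

Now let the ends be $x$ and $x+a$, and put $\tau=x_a+\frac12$. The paths are
$$(b,-b,a),\qquad (b,a,-b)\ \text{ with } b\ne\pm a,\qquad (a,b,-b).$$
Only $(a,-a,a)$ is listed twice. Their labels lie respectively on the lines
$$L_1=\{(t,-t,\tau)\},\qquad L_2=\{(t,\tau,-t)\},\qquad L_3=\{(\tau,t,-t)\}.$$
These lines form an $S_3$-stable triangle, whose corners are the permutations of $(\tau,\tau,-\tau)$. No $[t_i-t_j]$ vanishes identically on a side. So $D_1,D_2$ act on triples $(f_1,f_2,f_3)$ of meromorphic functions of $t$, one for each side, and they still satisfy (3).

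Let $\mathcal F$ consist of the triples in $\mathcal V^3$ that agree at the corners. For $f\in\mathcal F$, the components of $D_1f$ are
$$\frac{[2t+1]}{[2t]}\big(f_1(t)-f_1(-t)\big),\qquad \frac{[t-\tau+1]}{[t-\tau]}(f_2-f_3),\qquad \frac{[\tau-t+1]}{[\tau-t]}(f_3-f_2).$$
The poles cancel, the degrees in $q^{\pm2t}$ do not increase, and each component vanishes at $t_0$. The last two components agree at $t=\tau$. At the other two corners the coefficient of $D_1$ is regular, so agreement persists there too. Thus $D_1\mathcal F\subset\mathcal F$, and in the same way $D_2\mathcal F\subset\mathcal F$.

By the definition of $U$, evaluation at the labels intertwines $D_i|_{\mathcal F}$ with $U_i$. It is also onto. The first and third families of paths prescribe $2r$ values each of $f_1$ and $f_3$, including the value at their common corner. Then $f_2$ must take $2r-2$ path values and two corner values, which is possible. ∎

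### The matrix entries

Put $\{t\}=\cos(\pi t/\ell)$ and $\Pi_a(x)=\prod_{c\ne a}[x_a-x_c]$, a product over steps $c$. Lagrange's formula reads
$$\varphi(t)=\sum_bf(b,-b)\,\frac{\{t+\frac12\}}{\{x_b+1\}}\prod_{c\ne b}\frac{[t-x_c-\frac12]}{[x_b-x_c]}.$$
Substituting $t=-x_a-\frac12$ gives
$$U_{(a,-a),(b,-b)}=\delta_{ab}\frac{[2x_a+2]}{[2x_a+1]}+\frac{\alpha_a\beta_b}{[x_a+x_b+1]},$$
where
$$\alpha_a=\{x_a\}\Pi_a(x+a),\qquad \beta_a=\frac1{\{x_a+1\}\Pi_a(x)},\qquad \alpha_a\beta_a=\frac{\Delta(x+a)}{\Delta(x)}.$$
So the diagonal entry of $U$ at the path with vertices $x$, $x'=x+a$, $x''=x'+b$ is
$$u(x,x',x'')=\frac{[x'_a-x'_b]}{[x'_a-x'_b-1]}+\delta_{x,x''}\frac{\Delta(x')}{\Delta(x)\,[2x'_a-1]}. \tag{6}$$
We note that
$$\Delta(x)\,u(x,x',x)=\frac{[2x_a+2]\Delta(x)+\Delta(x')}{[2x_a+1]}\quad\text{is entire.} \tag{7}$$
Indeed, if $2x_a+1=j\ell$ then $[2x_a+2]=(-1)^j$. Also $x'$ then arises from $x$ by $x_a\mapsto j\ell-x_a$, which multiplies $\Delta$ by $(-1)^{j+1}$.

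**Lemma 2.** *There is a real symmetric matrix $U$ on the two-step paths in $\Lambda$, preserving their ends, such that the $U_i$ satisfy the Hecke relations. Its diagonal entries are given by (6). Its entry between any two distinct paths with the same ends is nonzero.*

*Proof.* First let $x$ be generic. Weight the edge $x\to x+a$ by $m(x,a)=1/(\{x_a\}\Pi_a(x))$, and weight a path $p$ by the product $m(p)$ over its edges. For distinct paths $p,p'$ with the same ends, $m(p)U_{pp'}$ equals
$$-m(x,a)\,m(x,b)\frac{[x_a+x_b]}{[x_a+x_b+1]}\qquad\text{or}\qquad-\frac{\beta_a\beta_b}{[x_a+x_b+1]}.$$
The first value is for the pair $(a,b),(b,a)$ with $b\ne\pm a$, and the second is for the pair $(a,-a),(b,-b)$. Both are symmetric in $a,b$.

Choose a square root of each edge weight and conjugate by $m^{1/2}$. This makes $U$ symmetric and preserves the diagonal entries and the Hecke relations. The squares of the off-diagonal entries are now
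$$\frac{[x_a-x_b+1][x_a-x_b-1]}{[x_a-x_b]^2}\qquad\text{or}\qquad\frac{\Delta(x+a)\Delta(x+b)}{\Delta(x)^2[x_a+x_b+1]^2}. \tag{8}$$

Apply this on $\mathbb Z^r+\epsilon$ and let the generic vector $\epsilon$ tend to $0$. Suppose $p$ lies in $\Lambda$. Then $U_{pp}$ converges, by (6) and (7). The denominators in (8) have nonzero limits. The limit of (8) is positive if $x+b\in\Lambda$, and zero otherwise. To see the vanishing in the first case, note that a wall through $x+b$ that misses $x$, $x+a$ and $x+a+b$ must be a level set of $x_a-x_b$. So, along a subsequence, the entries $U_{pp'}$ converge to real numbers, which vanish when $p'$ leaves $\Lambda$.

The quadratic relation passes to the limit. An entry of $U_1U_2U_1$ between two paths in $\Lambda$ is a sum of triple products, indexed by one intermediate vertex $y$. If $y\notin\Lambda$, the two outer factors tend to $0$. The middle factor belongs to the block of paths from $y$ to the endpoint $y'\in\Lambda$, and $y'\neq y$. This block is either zero or has the single denominator $[y_a-y_b]=[y'_a-y'_b]\ne0$, so it stays bounded. Hence these terms disappear. The same holds for $U_2U_1U_2$, so the cubic relation passes to the limit. ∎

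Let $\mathcal P_n(\mu,\nu)$ be the Hilbert space spanned by the $n$-step paths from $\mu$ to $\nu$ in $\Lambda$. By Lemma 2 it is an $H_n$-module on which each $g_i=qU_i-1$ is unitary.

## 5. The character formula

Consider functions $\Phi(x,x')$ of $x\in\mathbb C^r$ and a neighbour $x'=x+a$. Call $\Phi$ *good* if $\Phi(x,x')/\Delta(x')$ is entire for each $a$, and $\Phi(wx,wx')=\operatorname{sgn}(w)\Phi(x,x')$ for all $w\in\mathcal W$. Define
$$(T\Phi)(x,x')=\sum_b u(x,x',x'+b)\,\Phi(x',x'+b).$$

**Lemma 3.** *If $\Phi$ is good, then so is $T\Phi$.*

*Proof.* The function $u$ is $\mathcal W$-invariant, so $T\Phi$ has the required symmetry.

Each term of $T\Phi$ is entire. For $b=a$ it is zero. For $b=-a$ use (7). For the other $b$, the denominator $[x_a'-x_b'-1]$ divides $\Delta(x'+b)$.

It remains to show that $T\Phi$ vanishes when $x'$ is a general point of a wall. By (6),
$$(T\Phi)(x,x')=\sum_b\frac{[x'_a-x'_b]}{[x'_a-x'_b-1]}\Phi(x',x'+b)+\frac{\Delta(x')}{[2x_a'-1]}\cdot\frac{\Phi(x',x)}{\Delta(x)}.$$
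The last term vanishes on the wall. The reflection in the wall fixes $x'$ and permutes the points $x'+b$, preserving $x'_b$ modulo $\ell$. So it preserves the coefficients in the sum and changes the sign of $\Phi$. Hence the sum vanishes too. ∎

For $\xi\in\mathbb Z^r\cup(\mathbb Z+\frac12)^r$ put
$$\psi_\xi(x)=\sum_{w\in W}\operatorname{sgn}(w)\,q^{2(\xi,wx)}.$$
This function is $\mathcal W$-alternating, hence divisible by $\Delta$.

Let $\Sigma\subset Sp(2r)$ be the set of those matrices $h=\operatorname{diag}(q^{\pm2\xi_j})$ whose eigenvalues are distinct. For them, Weyl's formula says $\chi_\mu(h)=\psi_\xi(\mu+\rho)/\psi_\xi(\rho)$. For the other $\xi$, the function $\psi_\xi$ vanishes on $\mathbb Z^r$. Since the $\psi_\xi$ are the antisymmetrizations of all the characters of $\mathbb Z^r/\ell Q$, we conclude:
$$\text{the vectors }(\chi_\mu(h))_{\mu\in\Lambda},\ h\in\Sigma,\text{ span }\mathbb C^\Lambda. \tag{9}$$
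The choice $\xi=\check\rho$ gives $h_0$. By the denominator formula of type $B_r$, $\psi_{\check\rho}$ is proportional to $\Delta$. So $d_\mu=\Delta(\mu+\rho)/\Delta(\rho)>0$.

**Proposition 4.** *For $z\in H_n$, $\mu\in\Lambda$ and $h\in\Sigma$,*
$$\sum_{\nu\in\Lambda}\operatorname{Tr}\big(z\mid\mathcal P_n(\mu,\nu)\big)\,\chi_\nu(h)=\theta_h(z)\,\chi_\mu(h). \tag{10}$$

*Proof.* Both sides are traces in $z$, and the identity is preserved under juxtaposition. So by (A) we may take $z=U_1\cdots U_{n-1}$. Since $U_i$ changes only the $i$-th vertex, each diagonal entry of $z$ is a product of values of $u$.

Start from the good function $\Phi(x,x')=\psi_\xi(x')$ and form the entire function
$$Z(x)=\sum_a(T^{n-1}\Phi)(x,x+a).$$
We evaluate it in two ways.

Let $x=\mu+\rho$. By Lemma 3 each $T^j\Phi$ vanishes on edges that leave $\Lambda$. Also $u$ is regular whenever its first two vertices lie in $\Lambda$. So only paths in $\Lambda$ contribute, and $Z(x)/\psi_\xi(\rho)$ is the left side of (10).

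For generic $x$ we have $Z(x)=\sum_\gamma c_\gamma(x)\psi_\xi(x+\gamma)$, where $c_\gamma(x)$ is the trace of $z$ on all paths from $x$ to $x+\gamma$. The algebra $H_n$ has only finitely many characters of a given dimension. So by Lemma 1 the meromorphic function $c_\gamma$ is constant.

To find it, let $\operatorname{Im}x=s\rho$ with $s\to\infty$, and order the steps by decreasing $(\rho,a)$. Then $u$ tends to $0$, $q^{-1}$ or $q$ according as $a=b$, $a<b$ or $a>b$. These are the diagonal entries of $J$. Hence $\sum_\gamma c_\gamma q^{2(\xi,\gamma)}=\theta_h(z)$, identically in $\xi$, and by (4) the coefficients $c_\gamma$ are $W$-invariant. Therefore $Z=\theta_h(z)\psi_\xi$ at generic points, and so everywhere. ∎

## 6. The $q$-Brauer algebra

Let $B_n=\bigoplus_\nu\operatorname{End}\mathcal P_n(\emptyset,\nu)$ be the path algebra, with the faithful trace of weights $d_\nu/\delta^n$. For $n=1$, (10) says $\sum_{\nu\sim\mu}d_\nu=\delta d_\mu$, so these traces are compatible.

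Let $P\in B_2$ be the projection onto the path that returns to $\emptyset$, and put $e=[N]P$. Then $\operatorname{tr}(e)=1/[N]$. We show that $B_n=\overline{Br}_n$.

**The Markov property.** By Lemma 3, the function
$$\sum_b u(x,x',x'+b)\,\Delta(x'+b)/\Delta(x')$$
is entire. As a function of each $q^{2x_i}$ it is rational and bounded at $0$ and $\infty$. So it is constant, and by symmetry the constant does not depend on the step $x'-x$. For $z\in B_n$, only diagonal entries of $z$ and $U_n$ contribute to $\operatorname{tr}(zU_n)$. Hence $\operatorname{tr}(zU_n)=\operatorname{tr}(z)\operatorname{tr}(U_1)$.

By (10), $\operatorname{tr}(U_1)=\delta^{-2}\theta_{h_0}(U_1)=[2r-1]/[2r]$. Thus
$$\operatorname{tr}(g_1)=-q^{1-2r}/[2r]=q^{N+1}/[N],$$
both for $N=-2r$ and for $N=\ell-2r$.

**The relations.** The two-step paths from $\emptyset$ end at $\emptyset$, at $(2)$ and, if $r>1$, at $(1,1)$. By (6), $g_1$ acts on them by $q^2$, $-1$ and $q^2$. So $g_1P=Pg_1=q^2P$. Clearly $P$ commutes with $g_i$ for $i>2$. Since $PB_3P=\mathbb CP$, the Markov property gives $Pg_2^{\pm1}P=\operatorname{tr}(g_2^{\pm1})P$. Only (1) remains.

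The corner $PB_4P\cong B_2$ is spanned by projections $P_\nu$, indexed by the same endpoints. Write $P\sigma P=\sum_\nu\sigma_\nu P_\nu$. Reversing a path does not change $u$, so $g_1=g_3$ on $\mathcal P_4(\emptyset,\emptyset)$. Hence $\sigma=1$ there.

The braid relations give $g_2g_1^{-1}g_2^{-1}=g_1^{-1}g_2^{-1}g_1$ and $g_3^{-1}\sigma=g_2g_3g_2^{-1}g_1^{-1}g_2^{-1}$. With the Markov property they yield
$$\operatorname{tr}(P\sigma)=\delta^{-4},\qquad\operatorname{tr}(Pg_3^{-1}\sigma)=q^{-2}\delta^{-4}.$$
These are exactly the contributions of $P_\emptyset$. Since $g_3$ has different eigenvalues on $P_{(2)}$ and $P_{(1,1)}$, it follows that $\sigma_{(2)}=\sigma_{(1,1)}=0$. So $P\sigma P=P_\emptyset$, and (1) holds.

**Generation.** We show by induction that $P$ and the $g_i$ generate $B_n$. This is clear for $n\le2$. For $n\ge3$ we must show that the modules $\mathcal P_n(\emptyset,\nu)$ are irreducible and pairwise inequivalent.

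Over $B_{n-1}$, such a module is a sum of inequivalent irreducibles, indexed by the neighbours $\alpha$ of $\nu$ at level $n-1$. Any two of them, $\alpha$ and $\beta$, have a common neighbour at level $n-2$. This is $\nu$ if $|\nu|<n$, and $\alpha\cap\beta$ if $|\nu|=n$. By Lemma 2, $U_{n-1}$ links the two summands. So the module is irreducible.

The projection $P$ acts nontrivially exactly when $|\nu|<n$. Its range is then $\mathcal P_{n-2}(\emptyset,\nu)$, on which $P\sigma P,g_3,g_4,\dots$ act as the generators of $B_{n-2}$. This determines $\nu$. If $|\nu|=n\geq3$, then $\nu$ is determined by its subdiagrams of size $n-1$, hence by the restriction to $B_{n-1}$.

So $Br_n\to B_n$ is onto, and the faithful trace of $B_n$ pulls back to a Markov trace. Hence that trace is positive and $\overline{Br}_n=B_n$. This proves (a) for $N<0$.

## 7. Orthogonal labels and the restriction rule

Let $N=\ell-2r$. Transposition identifies the sets $\Lambda$ for $Sp(2r)$ and $O(N)$.

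For $h\in\Sigma$, the eigenvalues of $-h$ are $2r$ distinct roots of $v^\ell=\eta$, where $\eta=\pm1$. The other $N$ roots form the spectrum of an element $h^\vee\in O(N)$. Thus
$$\det(1-th^\vee)\det(1+th)=1-\eta t^\ell,\qquad \eta=(-1)^{N+1}\det h^\vee. \tag{11}$$
The symplectic $h_0$ corresponds to the orthogonal $h_0$. Equation (11) has two consequences.

* Since $q^{2\ell}=1$, formula (4) and fact (A) give $\theta^{O}_{h^\vee}=\theta^{Sp}_h$.
* For an orthogonal label $\mu\in\Lambda$ we have $\chi^O_\mu(h^\vee)=\chi^{Sp}_{\mu'}(h)$. Indeed, both equal $\det(c_{\mu_i-i+j}-c_{\mu_i-i-j})_{i,j\le\mu_1'}$ [Wy, KT]. For the first, the $c_j$ are the complete symmetric functions of $h^\vee$. For the second, they are the elementary symmetric functions of $h$. By (11) these agree for $j<\ell$, and only such $j$ occur.

So (a), (9) and (10) hold verbatim for $O(N)$, with $\Sigma$ replaced by $\{h^\vee\}$. From now on $G$ is either group.

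The sum in (b) means the coefficient of $\mu$ in $\sum_\nu b^\lambda_\nu\,\pi(\nu)$, where $\pi(\nu)\in\mathbb Z\Lambda$ is the signed folding of $\nu$ into the alcove. We now define $\pi$, and check from Weyl's formulas that
$$\chi_\nu(h)=\chi_{\pi(\nu)}(h)\qquad(h\in\Sigma). \tag{12}$$

**$G=Sp(2r)$.** Put $\pi(\nu)=\operatorname{sgn}(w)\mu$ if $\nu+\rho=w(\mu+\rho)$ with $w\in\mathcal W$ and $\mu\in\Lambda$. Put $\pi(\nu)=0$ if $\nu+\rho$ lies on a wall. Then (12) holds because $\psi_\xi$ is alternating.

For $G=O(N)$ put $k=\lfloor N/2\rfloor$ and $\nu^\dagger=\nu\otimes\det$. We require $\pi(\nu^\dagger)=\pi(\nu)^\dagger$, so we may assume that $\nu$ has at most $k$ rows. Put $y(\nu)=(\nu_i+N/2-i)_{i\le k}$. The group is $\ell\mathbb Z^k\rtimes W(B_k)$. We set $\pi(\nu)=0$ unless $y(\nu)=w\,y(\mu)$ for some $\mu\in\Lambda$ with at most $k$ rows.

**$N$ odd.** Put $\pi(\nu)=\operatorname{sgn}(w)\mu$ or $\operatorname{sgn}(w)\mu^\dagger$, whichever diagram has the parity of $|\nu|$. Replacing $h$ by $-h$ if necessary, we may assume by (11) that its eigenvalues are $1,v_j^{\pm1}$ with $v_j^\ell=1$. The Weyl numerator $\det(v_j^{y_i}-v_j^{-y_i})$ is then alternating under the group, which gives (12).

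**$N$ even.** Let $\tilde\varepsilon$ be the character that is $-1$ on transpositions and on translations by $\ell e_i$, and $+1$ on sign changes. There are three cases.

* If $\mu$ has $k$ rows, put $\pi(\nu)=\tilde\varepsilon(w)\mu$.
* If $\nu$ has $k$ rows and $\mu$ has fewer, put $\pi(\nu)=\tilde\varepsilon(w)(\mu+\mu^\dagger)$.
* If both have fewer, choose $w$ acting on the first $k-1$ coordinates. Put $\pi(\nu)=\tilde\varepsilon(w)\mu$ if $\tilde\varepsilon(w)=\operatorname{sgn}(w)$, and $\pi(\nu)=\tilde\varepsilon(w)\mu^\dagger$ otherwise.

If $\det h=1$, the eigenvalues of $h$ are $v_j^{\pm1}$ with $v_j^\ell=-1$. The Weyl numerator is $\det(v_j^{y_i}+v_j^{-y_i})$, doubled when $y_k\ne0$. This determinant transforms by $\tilde\varepsilon$.

If $\det h=-1$, the eigenvalues are $1,-1,v_j^{\pm1}$ with $v_j^\ell=1$. The character vanishes when $y_k\neq0$. Otherwise its numerator is $\det(v_j^{y_i}-v_j^{-y_i})_{i,j<k}$, which transforms by $\operatorname{sgn}$. In both cases (12) follows.

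*Proof of (b).* The multiplicity in question is $\operatorname{Tr}(p_\lambda\mid\mathcal P_n(\emptyset,\mu))$. By (10) and (12), for all $h\in\Sigma$,
$$\sum_\mu\operatorname{Tr}\big(p_\lambda\mid\mathcal P_n(\emptyset,\mu)\big)\chi_\mu(h)=s_\lambda(h)=\sum_\nu b^\lambda_\nu\,\chi_{\pi(\nu)}(h).$$
Now compare coefficients, using (9). ∎

## 8. The subfactors

Let $A_{m,n}\subset B_{m+n}$ be generated by $g_{m+1},\dots,g_{m+n-1}$. By the Markov property, $A_{m,n}\cong\bar H_n$. By the Markov property and $H_{n+1}=H_n+H_nU_nH_n$, these inclusions form commuting squares.

**Periodicity.** Let $R_\lambda(\mu,\nu)$ be the rank of $p_\lambda$ on $\mathcal P_n(\mu,\nu)$. The inclusion matrix of $A_{m,n}\subset B_{m+n}$ is
$$C_{\lambda\nu}=\sum_\mu\dim\mathcal P_m(\emptyset,\mu)\,R_\lambda(\mu,\nu).$$
By (9) and (10), $R_\lambda$ is determined by the numbers $s_\lambda(h)$ for $h\in\Sigma$. Since $(\det h)^2=1$, it is unchanged when two columns of length $K$ are added to $\lambda$. So the ladder has period $2K$, and $R_{\lambda_0}$ is the identity matrix. Primitivity follows from (B) and the connectedness of $\Lambda$. The dimensions are unbounded because $\delta>1$. Thus (C) applies.

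**The relative commutant.** Let $p\in A_{m,n}$ be a minimal projection of type $\lambda_0$. Since $R_{\lambda_0}=1$, we have $\dim pB_{m+n}p=\dim B_m$. As $B_m$ commutes with $\mathcal N_m$, (C) gives $\mathcal N_m'\cap\mathcal M=B_m$.

**The index.** Summing $d_\mu d_\nu$ over the edges of the bipartite graph $\Lambda$ shows that even and odd diagrams contribute equally to $\sum d_\mu^2$. So (C) gives $[\mathcal M:\mathcal N_m]=\delta^{2m}I$, where $I$ is the quotient in (2).

Take $G=Sp(2r)$. On the group $\mathbb Z^r/\ell Q$, of order $2\ell^r$, the function $\psi_{\check\rho}$ is a signed sum of $|W|$ distinct characters. Its support consists of $|W|$ copies of $\Lambda$. Parseval's identity gives $\sum_{\mu\in\Lambda}|\psi_{\check\rho}(\mu+\rho)|^2=2\ell^r$. By the denominator formula,
$$\sum_{|\mu|\text{ even}}d_\mu^2=\ell^r\prod_{\alpha>0}|1-h_0^\alpha|^{-2},$$
where $\alpha$ runs over the positive roots of $\mathfrak{sp}_{2r}$. Dividing (5) by this gives (2), since $n(\mathfrak p)=r-1$.

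For $G=O(\ell-2r)$ the subfactor is the same. So we need only compare the two product expressions $I_{Sp}$ and $I_O$ in (2).

Let $S$ be the spectrum of the symplectic $-h_0$, and $S'$ that of the orthogonal $h_0$. Together they are the roots of $v^\ell=(-1)^{N+1}$. Omitting zero factors, put
$$D(X,Y)=\prod_{v\in X,\,v'\in Y}|1-vv'|,\qquad\kappa(X)=\prod_{v\in X}|1-v^2|.$$
The module $\mathfrak p\oplus\mathbb C$ is the exterior square of $\mathbb C^K$ for $Sp$, and the symmetric square for $O$. Hence
$$I_{Sp}^2=\frac{\ell^{2r-2}\kappa(S)}{D(S,S)},\qquad I_O^2=\frac{c_N^2\,\ell^{2\lfloor(N-1)/2\rfloor}}{D(S',S')\,\kappa(S')}.$$
The identity $\prod_{\zeta^\ell=1,\,\zeta\ne1}|1-\zeta|=\ell$ gives
$$D(S,S)D(S,S')=\ell^{2r},\qquad D(S',S')D(S,S')=\ell^N.$$
Also $\kappa(S)\kappa(S')$ equals $\ell$ for odd $N$ and $4$ for even $N$. Substituting gives $I_O=I_{Sp}$. This proves (c).

**The principal graph.** Let $n$ be a large multiple of $2K$, and put $\mathcal N=\mathcal N_m$ and $\mathcal R=\mathcal N_{m+n}$. By (c), $\mathcal R'\cap\mathcal M=B_{m+n}$. The commuting squares then give $\mathcal R'\cap\mathcal N=A_{m,n}$.

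So minimal projections $p_\lambda\in A_{m,n}$ give inequivalent irreducible $\mathcal N$–$\mathcal R$ bimodules $X_\lambda=L^2(\mathcal N)p_\lambda$. Likewise, minimal projections $p_\nu\in B_{m+n}$ give inequivalent irreducible $\mathcal M$–$\mathcal R$ bimodules $Y_\nu=L^2(\mathcal M)p_\nu$. Inducing $X_\lambda$ gives $L^2(\mathcal M)p_\lambda=\bigoplus_\nu C_{\lambda\nu}Y_\nu$. By Frobenius reciprocity, the restriction of $Y_\nu$ contains $\bigoplus_\lambda C_{\lambda\nu}X_\lambda$.

We check equality by comparing dimensions over $\mathcal N$. Let $S_A,S_B$ be the inclusion matrices of the two towers over one period. They are normal and primitive, and $S_AC=CS_B$. The weight vectors $\mathbf a,\mathbf b$ are Perron vectors of these matrices, and hence of their transposes. So $C^t\mathbf a$ is a multiple of $\mathbf b$. Since $\mathbf a=C\mathbf b$, the multiple is $\|\mathbf a\|^2/\|\mathbf b\|^2=[\mathcal M:\mathcal N]$. This is the required equality of dimensions.

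Finally, the Bratteli diagram of $(\bar H_j)$ above $\lambda_0$ is a copy of the whole diagram. So $p\mathcal Np=p\mathcal R$ for $p=p_{\lambda_0}$, which means that $X_{\lambda_0}$ is invertible. Tensoring on the right with its inverse identifies the induction–restriction graph generated by $X_{\lambda_0}$ with the one generated by $L^2(\mathcal N)$. The latter is the principal graph. This proves (d).

## 9. Odd $M$

It remains to exclude a positive Markov trace when $M=2n+1$. Suppose there is one, and work in the von Neumann algebra it generates.

The element $P=e/[N]$ is a projection of trace $\delta^{-2}$. The relations give
$$\operatorname{tr}(E_i)=\frac{[M+1]}{[M]},\qquad PE_1=0,\qquad PE_2P=\frac{[M+1]}{[M]}P.$$
By (1), $P\sigma P$ is an idempotent contraction, hence a projection.

Let $A$ be the projection onto the common kernel of $E_1,\dots,E_{n+1}$. Let $F$ be the same with $E_2$ omitted, and put $X=E_2E_1E_3E_2$. The projection $A$ is the normalized sum of the $g_w$ over $S_{n+2}$. Sum over the double cosets of $S_2\times S_n$, represented by $1$, $g_2$ and $g_2g_1g_3g_2$. This gives the two-strand Jones–Wenzl recursion
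$$A=F-\frac{[2][n]}{[n+2]}FE_2F+\frac{[n][n-1]}{[n+2][n+1]}FXF.$$
The last term is absent for $n<2$. For $n\geq2$, substituting $g_i^{\pm1}=q^{\pm2}(1-q^{\mp1}E_i)$ and using (3) gives
$$F\sigma F=F-[2]FE_2F+FXF.$$

Now compress by the projection $P'=PF$, and use $P\sigma P\ge0$:
$$P'AP'\ge\Big(1-\frac{[2][n][M+1]}{[n+2][M]}+\frac{[n][n-1][M+2]}{[n+2][n+1][M]}\Big)P'=\frac{[2]\,[M-2n]}{[M][n+1][n+2]}\,P'.$$
The constant is positive. So $P'$ is equivalent to a subprojection of $A$, and $\operatorname{tr}P'\le\operatorname{tr}A$.

On the other hand, let $A_j$ be the projection onto the common kernel of $E_1,\dots,E_{j-1}$. The recursion $A_{j+1}=A_j-\frac{[j]}{[j+1]}A_jE_jA_j$ and the Markov property give
$$\operatorname{tr}A_{j+1}=\frac{[M-j]}{[j+1]\,\delta}\operatorname{tr}A_j.$$
The Markov property also gives $\operatorname{tr}P'=\delta^{-2}\operatorname{tr}A_n>0$. Since $A=A_{n+2}$ and $2n+2<\ell$,
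$$\frac{\operatorname{tr}A}{\operatorname{tr}P'}=\frac{[M-n][M-n-1]}{[n+1][n+2]}=\frac{[n]}{[n+2]}<1.$$
This contradiction completes the proof of the theorem. ∎
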